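\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Int}{int}

\title[Concurrent normals]{Concurrent normals in dimension four and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euclidean distance degree bounds from above the number of critical points of a nearest point problem. The concurrent normals conjecture predicts a lower bound: a convex body in $\RR^n$ should have an interior point lying on $2n$ normals. It was known for $n\le 3$, and for $n=4$ under a smoothness assumption. We show that every convex body of dimension at least four has an interior point on eight normals, which settles the four-dimensional case in full. We also show that a generic smooth convex body of dimension at least five has a point, possibly exterior, on ten normals. This proves the conjecture in dimension five for generic bodies containing their first centers of curvature, and the same method proves it up to dimension nine for generic bodies of constant width.
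\end{abstract}

\maketitle

\section{Introduction}

The difficulty of finding the nearest point of $X\subset\RR^n$ to a data point $u$ is reflected in the number of critical points on $X$ of
\[
d_u(x)=|x-u|^2 .
\]
For algebraic $X$ and general $u$, the number of complex critical points is the Euclidean distance degree of \cite{DHOST}. Maxim, Rodriguez and Wang \cite{MRW,MRW2} used vanishing cycles to compute how far this number falls below its value for a generic metric. Here we ask how small the number of \emph{real} critical points can be kept as $u$ varies. For convex hypersurfaces this is a classical question; its relation to the Euclidean distance degree is discussed in \cite{NPS}.

\begin{definition}
Let $K\subset\RR^n$ be a convex body, that is, a compact convex set with non-empty interior. A \emph{normal} at $x\in\partial K$ is a line through $x$ orthogonal to a supporting hyperplane at $x$. A point $u$ \emph{lies on $m$ normals} if it lies on normals at $m$ or more distinct points of $\partial K$.
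\end{definition}

If $\partial K$ is $C^1$, these points are the critical points of $d_u$ on $\partial K$. The center of an ellipsoid with distinct axes lies on $2n$ normals, and no point lies on more.

\begin{conjecture}[{\cite[Problem A3]{CFG}}]\label{conj}
Every convex body in $\RR^n$ has an interior point which lies on $2n$ normals.
\end{conjecture}

Heil \cite{Heil1,Heil2} proved this for $n\le3$. Pardon \cite{Par} proved it for $n=4$ when $\partial K$ is $C^{1,1}$. For $n\geq5$, the best lower bound we have found in the literature is six, for smooth bodies under mild assumptions \cite{GP}; see also \cite{MM,PS}. Polytopes behave differently \cite{NPS,NP}. A symplectic interpretation is given in \cite{DE}, and \cite{Sie} contains a recent summary.

Our first theorem makes no regularity assumption.

\begin{theorem}[\textnormal{Arbitrary bodies}]\label{thm-8}
For $n\ge4$, every convex body in $\RR^n$ has an interior point which lies on eight normals. In particular, Conjecture \ref{conj} holds for $n=4$.
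\end{theorem}

To go beyond eight we need some notation.

\begin{notation}\label{not}
Put $d=n-1$. We call $K$ \emph{smooth} if $X=\partial K$ is $C^\infty$ with positive Gaussian curvature. The \emph{first center of curvature} at $x\in X$ is the center belonging to the smallest radius of curvature. If $d_u$ is a Morse function on $X$, with $m_k$ critical points of index $k$, the Morse inequalities read
\[
\sum_{k}m_kt^k=1+t^d+(1+t)\sum_{k=0}^{d-1}q_k(u)\,t^k,\qquad q_k(u)\ge0 .
\]
Thus $u$ lies on exactly $2+2\sum_k q_k(u)$ normals. For $2\le j\le d-2$, we say that $K$ is \emph{$j$-generic} if, for every $u\in\RR^n$, every critical point of $d_u$ has nullity at most $j+1$, and has non-zero third derivative on the kernel of the Hessian when the nullity equals $j+1$.
\end{notation}

A non-zero nullity is the multiplicity of a principal curvature. So $K$ is $j$-generic as soon as no principal curvature has multiplicity greater than $j$. The condition is open and dense when $n<\binom{j+3}{2}$, in particular for $j=d-2$ and all $n\ge5$ (Lemma \ref{lem-gen}).

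\begin{theorem}[\textnormal{Main Result}]\label{thm-10}
Let $n\ge5$ and $2\le j\le d-2$. Let $K\subset\RR^n$ be smooth and $j$-generic, and let $W$ be a convex body whose interior contains the first centers of curvature of $K$. Then either some point of $W$ lies on infinitely many normals to $K$, or there is a non-empty open set of points $u\in W$ for which $d_u$ is a Morse function and
\[
q_0(u),\quad q_1(u),\quad q_j(u),\quad q_{j+1}(u)
\]
are all positive. In both cases, some point of $W$ lies on ten normals to $K$.
\end{theorem}

For $n=5$ the four numbers are all of the $q_k$, so the second alternative gives at least two critical points of each Morse index, as for the ellipsoid.

\begin{corollary}[\textnormal{Dimension five}]\label{cor-5}
Let $K\subset\RR^5$ be smooth, with no principal curvature of multiplicity three or more. Then some point of $\RR^5$ lies on ten normals to $K$. If the first centers of curvature lie in $\Int K$, then Conjecture \ref{conj} holds for $K$.
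\end{corollary}

\begin{corollary}[\textnormal{Constant width}]\label{cor-w}
For $5\le n\le9$, Conjecture \ref{conj} holds for all $2$-generic smooth bodies of constant width in $\RR^n$. These form an open dense subset of the smooth bodies of constant width.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} for all five-dimensional bodies. Theorem \ref{thm-10} needs a genericity assumption, and its point may be exterior if the first centers of curvature are. For general bodies with $n\ge6$, the bound ten is smaller than $2n$.
\end{remark}

The starting point is Pardon's idea that a body with few normals can be retracted onto its boundary by selecting points from the functions $d_u$. We replace the retraction by a cohomology class, which leaves much more freedom. In Section \ref{sec-10}, the class comes from sums of critical points of low or of high index, weighted by their local homology, in the way that Milnor numbers weight critical points in \cite{MRW}. Sums of this kind are weighted maps in the sense of Darbo \cite{Dar}. In Section \ref{sec-8}, the class comes from a variant of the Reeb graph, and convexity controls it near the singular points of $\partial K$. Section \ref{sec-ex} contains examples.

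\section{Ten normals via weighted sums of critical points}\label{sec-10}

All homology and cohomology has coefficients in $\FF=\mathbb Z/2$. For compact spaces other than polyhedra we use sheaf cohomology. We write $\omega$ for the generator of $H^d(S^d)$.

Let $x$ be an isolated critical point of a $C^1$ function $f$ on $S^d$. Put
\[
c_k(x)=\dim H_k\big(\{f\le f(x)\},\{f\le f(x)\}\setminus\{x\}\big),\qquad P_x(t)=\sum_kc_k(x)t^k .
\]
We use the following standard facts about these \emph{critical groups}; see \cite[Chapter I]{Cha} and \cite[Chapter 8]{MW}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $f$ has finitely many critical points, then $\sum_xP_x=1+t^d+(1+t)Q_f$, where $Q_f=\sum_{k<d}q_kt^k$ has non-negative coefficients. For a regular value $c$ and $1\le k\le d-1$, one has $\dim H_k(\{f\le c\})\le q_k$.
\item\label{C2} Let $U$ be a small neighborhood of $x$. If $g$ is $C^1$-close to $f$ and has finitely many critical points, then the sum of the polynomials $P_y$ of $g$ over $y\in U$ is $P_x+(1+t)Q_x$, where $Q_x$ has non-negative coefficients. Also, $P_x$ is constant along a $C^1$-continuous family for which $x$ is the only critical point in $U$.
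\item\label{C3} One has $c_0(x)=1$ at a local minimum and $c_0(x)=0$ otherwise. The same holds for $c_d$ and local maxima.
\item\label{C4} Let $f$ be smooth, with Hessian of index $i$ and nullity $r$ at $x$. Then $c_k(x)=0$ for $k\notin[i,i+r]$. If $c_i(x)\ne0$ or $c_{i+r}(x)\neq0$, then all the other $c_k(x)$ vanish, and the reduced function of $r$ variables given by the splitting lemma has a local extremum. In that case the third derivative of $f$ vanishes on the kernel of the Hessian.
\end{enumerate}
By \ref{C1} and \ref{C2},
\begin{equation}\label{semi}
Q_g=Q_f+\sum_xQ_x
\end{equation}
for $g$ close to $f$. So the coefficients $q_k$ are lower semicontinuous.

We first attach a cohomology class to a finite weighted subset of $S^d$ which varies with a parameter.

\begin{definition}
Let $Y$ be a compact metric space. A \emph{weighted section} over $Y$ is a function $\mu\colon Y\times S^d\to\FF$ with the following properties.
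\begin{enumerate}[label=(\roman*)]
\item The closure $A$ of its support, called the \emph{carrier}, has finite fibers over $Y$.
\item For each $(u,x)\in A$ and each sufficiently small neighborhood $U$ of $x$, one has $\sum_{y\in U}\mu(u',y)=\mu(u,x)$ for all $u'$ close to $u$.
\item For all $u$, one has $\sum_x\mu(u,x)=1$.
\end{enumerate}
\end{definition}

The projection $p\colon A\to Y$ is proper with finite fibers, so $H^*(A)=H^*(Y,p_*\FF)$. By (ii), summation over the fibers with weights $\mu$ is a morphism of sheaves $p_*\FF\to\FF$. It induces a map $\mathrm{tr}\colon H^*(A)\to H^*(Y)$. We pull $\omega$ back to $A$ and set
\[
\beta(\mu)=\mathrm{tr}(\omega)\in H^d(Y).
\]
This class commutes with restriction to closed subsets of $Y$. If $\mu$ is the indicator function of the graph of a continuous map $m$, then $\beta(\mu)=m^*\omega$.

\begin{lemma}\label{lem-disj}
If two weighted sections $\mu,\mu'$ over $Y$ have disjoint carriers, then $\beta(\mu)=\beta(\mu')$.
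\end{lemma}

\begin{proof}
Give $A\times_YA'$ the weight $\mu(u,x)\mu'(u,x')$. This defines a trace map as before. By (iii), it sends the pullbacks of $\omega$ by $x$ and by $x'$ to $\beta(\mu)$ and $\beta(\mu')$, respectively. Since $x\ne x'$ on $A\times_YA'$, the map $x'$ is homotopic to $-x$. The two pullbacks are therefore equal modulo two.
\end{proof}

Now let $K$, $W$ and $j$ be as in Theorem \ref{thm-10}, and identify $X$ with $S^d$ by the Gauss map. Assume that $d_u$ has finitely many critical points for each $u\in W$. Then \ref{C1} defines $q_k(u)$ for all $u\in W$, and by \eqref{semi} the sets
\[
Y_k=\{u\in W\mid q_k(u)=0\}
\]
are closed. For $u\in Y_k$ and a critical point $x$ of $d_u$, put
\[
\mu_k(u,x)=\sum_{i\le k}c_i(x),\qquad \mu^k(u,x)=\sum_{i>k}c_i(x)\pmod 2,
\]
and let both functions vanish at regular points.

\begin{lemma}\label{lem-glue}
The functions $\mu_k$ and $\mu^k$ are weighted sections over $Y_k$. For $k\le d-2$, one has $\mu_k=\mu_{k+1}$ and $\mu^k=\mu^{k+1}$ over $Y_k\cap Y_{k+1}$.
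\end{lemma}

\begin{proof}
The carriers consist of critical points, which gives (i). For any polynomial $Q$, the sum of the coefficients of $(1+t)Q$ in degrees at most $k$ is congruent modulo two to the coefficient of $t^k$ in $Q$. The same is true of the sum in degrees greater than $k$. So (iii) follows from \ref{C1}. For $u'\in Y_k$ close to $u$, equation \eqref{semi} shows that the coefficient of $t^k$ vanishes in every $Q_x$. So (ii) follows from \ref{C2}. Finally, $\sum_xc_{k+1}(x)=q_k+q_{k+1}=0$ over $Y_k\cap Y_{k+1}$.
\end{proof}

Hence $\mu_0$ and $\mu_1$ glue to a weighted section $\mu$ over $Y=Y_0\cup Y_1$. Likewise, $\mu^j$ and $\mu^{j+1}$ glue to a weighted section $\mu'$ over $Y'=Y_j\cup Y_{j+1}$. The next lemma is the only place where genericity is used.

\begin{lemma}\label{lem-car}
The carriers of $\mu$ and $\mu'$ are disjoint.
\end{lemma}

\begin{proof}
Let $x$ be a critical point of $d_u$, of index $i$ and nullity $r$.

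Suppose that $i\ge1$ and $c_1(x)=0$. For $u'$ close to $u$, the critical points of $d_{u'}$ near $x$ have index at least one, so they have $c_0=0$. By \ref{C2}, the constant term of $Q_x$ is zero. If $u'\in Y_1$, the linear term of $Q_x$ is zero too, so these points also have $c_1=0$. Thus $\mu$ vanishes near $(u,x)$. In other words, a point of the carrier of $\mu$ satisfies one of
\[
\text{(a) } i=0,\qquad\qquad\text{(b) } i=1\text{ and }c_1(x)\ne0 .
\]

Suppose next that $i+r\le j+1$ and $c_{j+1}(x)=0$. The nearby critical points have $c_k=0$ for $k\geq j+2$, by \ref{C4}. So the coefficient of $t^{j+1}$ in $Q_x$ is zero. If $u'\in Y_j$, the coefficient of $t^j$ is zero too, and these points have $c_{j+1}=0$. Thus a point of the carrier of $\mu'$ satisfies one of
\[
\text{(a$'$) } i+r\ge j+2,\qquad\qquad\text{(b$'$) } i+r=j+1\text{ and }c_{j+1}(x)\ne0 .
\]

Conditions (a) and (a$'$) together give $r\ge j+2$. Either of the pairs (a), (b$'$) and (b), (a$'$) gives $r\ge j+1$, with vanishing third derivative on the kernel by \ref{C4}. All three cases contradict $j$-genericity. Conditions (b) and (b$'$) are incompatible by \ref{C4}, since $j+1\ne1$.
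\end{proof}

\begin{lemma}\label{lem-bd}
One has $\partial W\subset Y_0$, and $\beta(\mu)$ is non-zero in $H^d(\partial W)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the inner unit normal of $X$, let $\rho$ be the smallest radius of curvature, and let $F$ be the set of first centers of curvature. For $u\notin F$, the local minima of $d_u$ correspond to the solutions of $u=x+s\nu(x)$ with $s<\rho(x)$. On the region $s<\rho(x)$, the map $(x,s)\mapsto x+s\nu(x)$ is a local diffeomorphism, and it is proper over $\RR^n\setminus F$. So the number of local minima is locally constant on $\RR^n\setminus F$. It equals one for large $|u|$.

Hence $d_u$ has a unique local minimum $m(u)$ for all $u\notin\Int W$, and $m$ is continuous there. By \ref{C3}, $\partial W\subset Y_0$, and $\beta(\mu)=m^*\omega$ on $\partial W$. Deform $\partial W$ outwards to a large sphere. On that sphere $m(u)$ is close to $u/|u|$, so $m|_{\partial W}$ has degree one.
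\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-10}]
Suppose that $W=Y\cup Y'$. By Lemmas \ref{lem-disj} and \ref{lem-car}, the classes $\beta(\mu)$ and $\beta(\mu')$ agree on $Y\cap Y'$. The Mayer--Vietoris sequence of this closed cover shows that $\beta(\mu)$ extends to a class in $H^d(W)=0$. This contradicts Lemma \ref{lem-bd}.

So $W\setminus(Y\cup Y')$ is a non-empty open subset of $\Int W$, on which $q_0,q_1,q_j,q_{j+1}$ are positive. By Sard's theorem, $d_u$ is a Morse function for $u$ in an open dense subset of it.
\end{proof}

\begin{lemma}\label{lem-gen}
If $n<\binom{j+3}{2}$, then $j$-genericity is an open dense condition in the $C^\infty$ topology, both among smooth bodies and among smooth bodies of constant width.
\end{lemma}

\begin{proof}
Openness follows from compactness. Failure of $j$-genericity at a boundary point is a condition on the $3$-jet of the support function at the corresponding point of $S^d$. An eigenvalue of multiplicity at least $j+2$ has codimension $\binom{j+3}{2}-1>d$. An eigenvalue of multiplicity $j+1$, together with the vanishing of a cubic form on its eigenspace, has codimension
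\[
\binom{j+2}{2}-1+\binom{j+3}{3}\ \ge\ \binom{j+3}{2}-1 .
\]
Density now follows from jet transversality. Odd functions on $S^d$ realize every jet at a given point, and adding a small odd function to the support function preserves the width. So the argument also applies to bodies of constant width.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-5} and \ref{cor-w}]
For the first, apply Theorem \ref{thm-10} with $j=2$, taking $W\subset\Int K$ when the first centers of curvature lie in $\Int K$.

Now let $K$ have constant width $b$. Each normal is a normal at both of its endpoints, and the radii of curvature at the two endpoints are paired with sum $b$. So all centers of curvature lie in $\Int K$, and we may take $W\subset\Int K$. If $d_u$ is a Morse function, the two endpoints of a normal through $u$ have indices $k$ and $d-k$ for some $k$. Hence $q_k(u)=q_{d-1-k}(u)$.

Apply Theorem \ref{thm-10} with $j=2$. Unless an interior point lies on infinitely many normals, we obtain $u\in\Int K$ with $q_k(u)>0$ for $k\le3$, and so also for $d-4\le k\le d-1$. For $d\le8$ this covers all $k$, and $u$ lies on $2+2d=2n$ normals. The last assertion is Lemma \ref{lem-gen}, since $n\le 9<\binom52$.
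\end{proof}

\section{Eight normals via Reeb graphs}\label{sec-8}

Without genericity, critical points of low and high index may collide, and Lemma \ref{lem-car} is not available. In this section we work with regular level sets instead. Throughout, $d\ge3$.

Let $f$ be a $C^1$ function on $S^d$ with finitely many critical points. A \emph{leaf} is a connected component of a level set which contains no critical point. A leaf separates $S^d$ into two open sets. Its \emph{lower side} is the one in which $f$ is smaller near the leaf.

The union $G$ of all leaves is open, and we call its components \emph{edges}. Flowing along a smooth vector field on which $df>0$ shows that an edge is the product of a leaf and an open interval. Each edge meets one of finitely many regular levels chosen between consecutive critical values, so there are finitely many edges. For an edge $e$, let $O_e$ be the increasing union of the lower sides of its leaves.

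Let $M$ be the set of regular points of $f$. Each component of $M\setminus G$ is a two-sided hypersurface, closed in $M$. It has one edge just below it and one edge just above it. Define a directed graph $\Gamma$ whose vertices are the edges of $f$, with one upward arrow for each such hypersurface. Write $e\le e'$ if there is a directed path from $e$ to $e'$. In that case a leaf of $e$ lies on the lower side of a leaf of $e'$, and the latter lies on the upper side of the former (if $e\neq e'$). Therefore
\begin{equation}\label{mono}
e\le e'\quad\Longrightarrow\quad O_e\subset O_{e'} .
\end{equation}

Call an edge \emph{spherical} if its leaves have the homology of $S^{d-1}$. By Mayer--Vietoris and Alexander duality, both sides of such a leaf are acyclic, so $O_e$ is acyclic. Let $\mathscr P(f)$ be the set of spherical edges with the order $\le$.

\begin{lemma}\label{lem-poset}
If $Q_f(1)\le2$, then the order complex of $\mathscr P(f)$ is contractible.
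\end{lemma}

\begin{proof}
Suppose first that $q_0=0$, so that $f$ has a single local minimum. The sublevel sets just above the minimum are acyclic, so the edge $e_0$ surrounding it is spherical. If an edge has no incoming arrow, then its lower boundary consists of critical points only. A finite set does not separate $S^d$ locally, so this boundary is a local minimum and the edge is $e_0$. Following arrows backwards, we see that $e_0$ is the least element of $\mathscr P(f)$. In the same way, $\mathscr P(f)$ has a greatest element if $q_{d-1}=0$.

In the remaining case $q_0=q_{d-1}=1$, and $q_k=0$ for $1\le k\le d-2$. By \ref{C1}, regular sublevel sets have no homology in degrees $1,\dots,d-2$. By Alexander duality the same holds for regular superlevel sets, and by Mayer--Vietoris it holds for regular level sets. So all edges are spherical.

Since $d\ge3$, the manifold $M$ is connected and simply connected. Hence $\Gamma$ is connected. A cycle in $\Gamma$ would give a loop in $M$ crossing a closed hypersurface exactly once, which is impossible. So $\Gamma$ is a tree. An end vertex of a directed tree has a unique cover or is a cover of a unique element, and has no other neighbor. Deleting it does not change the homotopy type of the order complex. The lemma follows by induction.
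\end{proof}

We need a way to turn a family of acyclic choices into a cohomology class. Let $C$ be an augmented chain complex over $\FF$ with a basis. An \emph{acyclic family} over a compact space $Y$ is a collection of acyclic augmented subcomplexes $C(u)\subset C$, $u\in Y$, each spanned by basis elements, such that $U_b=\{u\mid b\in C(u)\}$ is open for every basis element $b$.

The sheaves $\FF_{U_b}$, extended by zero, then form a complex $\mathscr C=\bigoplus_b\FF_{U_b}$ with stalks $C(u)$. The augmentation $\mathscr C\to\FF_Y$ is a quasi-isomorphism. A $d$-cocycle on $C$ gives a morphism $\mathscr C\to\FF_Y[d]$, and hence a class in $H^d(Y)$. This class commutes with restriction to closed subsets. It is also preserved by augmented chain maps between acyclic families which respect the cocycles.

\begin{proposition}\label{prop-top}
Let $W$ be a convex body in $\RR^{d+1}$ with $0\in\Int W$. Let $f_u$, $u\in W$, be a $C^1$-continuous family of functions on $S^d$, each with finitely many critical points. Suppose that for $u\in\partial W$ we are given a non-empty set $\Sigma(u)\subset S^d$ such that:
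\begin{enumerate}[label=(\roman*)]
\item the points of $\Sigma(u)$ lie in spherical edges of $f_u$, and these edges are pairwise comparable;
\item for each $\theta\in S^d$, the set $\{u\in\partial W\mid\theta\in\Sigma(u)\}$ is open;
\item for some $\varepsilon>0$ independent of $u$, the open $\varepsilon$-cap $D(u)$ centered at $u/|u|$ is contained in $O_e$ for each of these edges $e$.
\end{enumerate}
Then $Q_{f_u}(1)\ge3$ for some $u\in W$.
\end{proposition}

\begin{proof}
Assume that $Q_{f_u}(1)\le2$ for all $u$. Let $C$ have as basis the symbols $(\theta_0,\dots,\theta_p;\tau)$, where $\theta_i\in S^d$ and $\tau$ is a singular simplex in $S^d$. The differential is the sum of all terms obtained by omitting one $\theta_i$ (if $p>0$) or replacing $\tau$ by a face. Let $C(u)$ be spanned by the symbols for which the $\theta_i$ lie in spherical edges $e_0\le\dots\le e_p$ of $f_u$, and $\tau$ lies in $O_{e_0}$. By \eqref{mono}, this is a subcomplex.

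Since the sets $O_e$ are acyclic, $C(u)$ has the homology of the nerve of the preordered set of points in spherical edges. This preordered set is equivalent to $\mathscr P(f_u)$. So $C(u)$ is acyclic by Lemma \ref{lem-poset}.

Next we check that membership in $C(u)$ is an open condition. A compact subset of an edge lies in a compact collar of leaves. For $u'$ close to $u$, the level sets of $f_{u'}$ through this subset are graphs in a slightly larger collar. So the subset still lies in one edge, whose leaves are diffeomorphic to the old ones. A compact subset of $O_e$ lies on the lower side of a single leaf, and this persists for the same reason. Finally, $e\le e'$ means that points of $e$ and $e'$ are joined by finitely many paths, each of which either lies in an edge or is a $C^1$ path on which $f_u$ has positive derivative. This persists as well.

Let $\pi$ be the chain map from $C$ to the singular complex of $S^d$ which sends $(\theta_0;\tau)$ to $\tau$ and kills the symbols with $p>0$. Pulling back a cocycle representing $\omega$ by $\pi$, we obtain a class $\beta\in H^d(W)$.

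For $u\in\partial W$, let $C'(u)\subset C(u)$ be spanned by the symbols with all $\theta_i\in\Sigma(u)$ and $\tau$ in $D(u)$. By (i)--(iii), this is an acyclic family over $\partial W$. It is mapped by $\pi$ to the acyclic family of singular complexes of the caps $D(u)$. So the latter family defines $\beta|_{\partial W}$.

Now triangulate $\partial W$ finely, and attach to $u$ the simplicial chain complex of the smallest closed simplex containing it. The homeomorphism $g(u)=u/|u|$ maps this acyclic family to the singular complexes of the caps. It follows that $\beta|_{\partial W}=g^*\omega\ne0$. This contradicts $H^d(W)=0$.
\end{proof}

We now apply this to a convex body $K$. Choose the origin and radii so that $B(0,r)\subset K\subset B(0,R)$. For $t>0$, the parallel body $K_t=K+B(0,t)$ has $C^{1,1}$ boundary. For $u\in\Int K$, let
\[
f_u(\theta)=\max\{s\mid u+s\theta\in K_t\},\qquad\theta\in S^d .
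\]
This is a $C^1$-continuous family. Up to a $C^1$ diffeomorphism, $f_u$ is the distance from $u$ on $\partial K_t$. Its critical points correspond bijectively to the points of $\partial K$ having a normal through $u$.

\begin{lemma}\label{lem-count}
If no interior point of $K$ lies on eight normals, then $Q_{f_u}(1)\le2$ for all $u\in\Int K$.
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the outer unit normal of $\partial K_t$. The map $(x,s)\mapsto x-s\,\mathbf n(x)$ is locally Lipschitz. By Rademacher's theorem and the area formula, for almost every $u$ it is differentiable, with invertible derivative, at all preimages of $u$.

Fix such a $u\in\Int K$ and a preimage $(x,s)$. Write $\partial K_t$ near $x$ as the graph of a concave function $\varphi(y)$ over the tangent space. Then $\nabla\varphi(y)=Sy+o(|y|)$, with $S$ symmetric and $I+sS$ invertible. Moreover,
\[
\tfrac12\nabla d_u=y+(s+\varphi)\nabla\varphi=(I+sS)y+o(|y|).
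\]
So the linear homotopy from $d_u$ to its quadratic part has no other critical point near $x$. By \ref{C2}, $P_x(1)=1$.

It follows that $2+2Q_{f_u}(1)\le7$ for almost every $u\in\Int K$. By \eqref{semi}, the inequality holds for all $u\in\Int K$.
\end{proof}

It remains to construct the sets $\Sigma(u)$. If $\partial K$ is singular, then $f_u$ may have several minima for $u$ arbitrarily close to $\partial K$, and we cannot use the nearest point.

\begin{lemma}\label{lem-sigma}
Let $W=(1-h)K$. If $h$ and $t$ are sufficiently small, then there are sets $\Sigma(u)$, $u\in\partial W$, satisfying \textnormal{(i)--(iii)} of Proposition \ref{prop-top}, provided that each $f_u$ has finitely many critical points.
\end{lemma}

\begin{proof}
Put $\delta=r/(2R)$, $c_+=r/2$ and $a=-u/|u|$. Let $u\in K\setminus\{0\}$, and let $x\in\partial K_t$ satisfy $|x-u|\le c_+$. Then $\mathbf n(x)\cdot x\ge r$, so $\mathbf n(x)\cdot u\ge r/2$. This gives
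\begin{equation}\label{axis}
\mathbf n(x)\cdot a\le-\delta .
\end{equation}
Call a level $c$ of $f_u$ \emph{transversal} if, at each point $\theta$ of it, $f_u$ has positive derivative along the vector $v=a-(a\cdot\theta)\theta$. This vector points along the meridian from $-a$ to $a$.

\smallskip
\emph{Existence of transversal levels.} Let $u_0\in\partial K$. Suppose that $x_k\in\partial K\setminus\{u_0\}$ converge to $u_0$, that outer unit normals $\mathbf n_k$ at $x_k$ converge to $\mathbf n$, and that $\theta_k=(x_k-u_0)/|x_k-u_0|$ converges to $\theta$. Then $\mathbf n$ is an outer normal at $u_0$, so $\mathbf n\cdot\theta\le0$. Hence there is $c=c(u_0)<c_+$ such that $\mathbf n\cdot(x-u_0)<\delta c$ for all $x\in\partial K$ at distance $c$ from $u_0$ and all outer unit normals $\mathbf n$ at $x$.

By compactness, the same strict inequality holds with $u_0$ replaced by any nearby $u\in\Int K$, and $K$ replaced by $K_t$ for small $t$. At a point $x=u+c\theta$ of $\partial K_t$ we then have $0<\mathbf n\cdot\theta<\delta$. By \eqref{axis}, $\mathbf n\cdot v<0$. Since $df_u(v)=-c\,(\mathbf n\cdot v)/(\mathbf n\cdot\theta)$, the level $c$ is transversal.

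Cover $\partial K$ by finitely many of these neighborhoods, and choose $c_->0$ smaller than the corresponding numbers $c(u_0)$. For small $h$ and $t$, each $u\in\partial W$ has a transversal level in $(c_-,c_+)$. Let $\Sigma(u)$ be the union of all the transversal levels in this interval. Then (ii) holds.

Put $h_u=f_u(-a)$. Since $K_t\subset(1+t/r)K$, we have $h_u\le(h+t/r)R$. After decreasing $h$ and $t$, we may assume that
\begin{equation}\label{small}
3h_u/\delta^2<c_-\qquad\text{for all }u\in\partial W .
\end{equation}
Also $f_u(a)>r>c_+$. So each level in $\Sigma(u)$ meets every meridian exactly once. It is therefore a single leaf, diffeomorphic to $S^{d-1}$, whose lower side is the whole sublevel set. By \eqref{small} and compactness, $f_u<c_-$ on a cap of fixed radius around $-a$. This proves (iii).

\smallskip
\emph{Comparability.} Choose a unit vector $e\perp a$, and consider the boundary points $u+\rho e+za$ of $K_t$ with $\rho\ge0$. Follow this curve from $\rho=0$, $z=-h_u$, until its distance from $u$ first equals $c_+$. By \eqref{axis}, this arc is the graph of a convex $C^1$ function $z=g(\rho)$ with $|g'|\le1/\delta$.

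Replacing $e$ by $-e$ if necessary, we may assume that $g'(0)\ge0$. Then $g'\ge0$ and $g\ge-h_u$, so
\[
\frac12\frac{d}{d\rho}\big(\rho^2+g^2\big)=\rho+gg'\ge\rho-h_u/\delta .
\]
The points with $\rho\le h_u/\delta$ are at distance at most $3h_u/\delta^2<c_-$ from $u$. So $f_u$ has positive derivative along a segment of this meridian which runs from level $c_-$ to level $c_+$. This segment meets every leaf in $\Sigma(u)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-8}]
Suppose that no interior point lies on eight normals. Choose $h$ and $t$ as in Lemma \ref{lem-sigma}. Proposition \ref{prop-top} gives $u\in W\subset\Int K$ with $Q_{f_u}(1)\ge3$. This contradicts Lemma \ref{lem-count}.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{ex}[Ellipsoids]
Let $K$ be an ellipsoid with semi-axes $a_1>\dots>a_n$. At its center,
\[
\sum_km_kt^k=2(1+t+\dots+t^d)=1+t^d+(1+t)(1+t+\dots+t^{d-1}),
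\]
so all $q_k$ equal one. No point lies on more than $2n$ normals. By eigenvalue interlacing, the principal curvatures have multiplicity at most two, so $K$ is $j$-generic for every $j$. Hence Theorem \ref{thm-8} is sharp for $n=4$, and Theorem \ref{thm-10} is sharp for $n=5$.

At an endpoint of the shortest axis, the smallest radius of curvature is $a_{n-1}^2/a_n$. The first center of curvature there is outside $K$ when $a_{n-1}>\sqrt2\,a_n$. So the last hypothesis of Corollary \ref{cor-5} is not necessary for its conclusion.
\end{ex}

\begin{ex}[Parallel bodies]
Let $K\subset\RR^5$ be smooth and $2$-generic. The parallel bodies $K_t$ have the same normal lines and the same centers of curvature as $K$, and they are again $2$-generic. For large $t$ they contain these centers. So Conjecture \ref{conj} holds for all sufficiently large parallel bodies of $K$. Similarly, it holds for every $2$-generic body in $\RR^5$ which is $C^2$-close to a ball.
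\end{ex}

\begin{ex}[Functions on the sphere]
Let $H$ be a smooth function on $S^d$. For large $\lambda$, the function $\lambda+H$ is the support function of a smooth body. The normals through $u$ correspond to the critical points of $H(\theta)-u\cdot\theta$ on $S^d$. Theorem \ref{thm-8} shows that, for $d\ge3$ and every $H$, one of these functions has at least eight critical points. Theorem \ref{thm-10} shows that, for $d\ge4$ and an open dense set of functions $H$, one of them has at least ten. A quadratic form with distinct eigenvalues shows that these numbers are optimal on $S^3$ and $S^4$, respectively.
\end{ex}

\end{document}
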